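# A short proof of the Lu–Otto nonexistence theorem, with the optimal exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the isoperimetric problem with Coulomb repulsion and attraction to a point nucleus of charge $Z$. We give a one-page proof that no minimizer of volume $V$ exists if $V>Z+8+16Z^{1/3}$. The proof applies the plane-slicing identity of Frank, Killip and Nam to a signed charge, and needs no estimate of the screened potential. In a separate section we show that the exponent $1/3$ is optimal, which answers a question of Frank, Nam and Van Den Bosch.

## 1. Introduction

For real $f,g\in L^1\cap L^\infty(\mathbb R^3)$ write
$$
I(f,g)=\iint\frac{f(x)g(y)}{|x-y|}\,dx\,dy ,
$$
and identify sets with their indicator functions. Let $P$ denote the perimeter. For $Z\ge0$ and $\Omega\subset\mathbb R^3$ of finite measure, put
$$
\mathcal E_Z(\Omega)=P(\Omega)+\frac12 I(\Omega,\Omega)-\int_\Omega\frac{Z}{|x|}\,dx,
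\qquad
E_Z(V)=\inf_{|\Omega|=V}\mathcal E_Z(\Omega).
$$

### Previous results

The main theorem of Lu and Otto [7, Theorem 1] is the following.

> There is a universal constant $M$ such that $E_Z(V)$ has no minimizer if $V\ge Z+M\max(Z^{2/3},1)$.

Their proof rests on a uniform density lemma, obtained by local deformations, and on several screening and connectedness arguments.

For $Z=0$, Frank, Killip and Nam [2] found a very short proof of nonexistence for $V>8$. They cut a minimizer by a plane and average over all planes. The exact threshold for $Z=0$ was recently determined by Chodosh and Gianocca [1].

For $Z>0$, the direct extension of [2] gives nonexistence for $V>2Z+8$ (see [3], and also [4]). Because of the factor $2$, this does not imply the Lu–Otto theorem.

To our knowledge, the simplest previous proof of the Lu–Otto theorem, and also the best bound for large $Z$, is due to Frank, Nam and Van Den Bosch [3, Section 2]. They show that a minimizer satisfies
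$$
V\le\min\{2Z+8,\;Z+8+CZ^{1/3}\}
$$
with an unspecified constant $C$. They leave open whether the exponent $1/3$ can be improved.

### What is new

Our main contribution is a shorter and more elementary proof, which also gives an explicit constant.

**Theorem 1.** *Let $Z\ge0$. If $E_Z(V)$ has a minimizer, then*
$$
V\le Z+8+16Z^{1/3}.
$$
*In particular, the Lu–Otto theorem holds with $M=25$.*

We use two known ideas and reprove both. The first is the energy comparison with the centered ball $B$ of volume $Z$, which is due to [7] and is used here as in [3]. The second is the average over planes from [2].

The new idea is to slice the signed charge $\sigma=1_\Omega-1_B$ instead of $\Omega$. The average over planes then produces exactly $(V-Z)^2/4$. Planes that miss $B$ are controlled by minimality, and planes that meet $B$ by the inequality
$$
4I(f,g)\le I(f+g,f+g).
$$

This removes the following steps of the proof in [3]:

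- the exterior estimate, obtained by cutting along both planes and spheres;
- the Fefferman–Seco duality between the Coulomb norm and $\dot H^1$;
- the pointwise bound on the screened potential;
- the average over radii that removes the spherical boundary term;
- the two-sided bounds on the volume of $\Omega$ in balls;
- the separate treatment of small $Z$.

We use no regularity, boundedness or connectedness of minimizers.

Our second result is not needed for the first. It shows that the exponent $1/3$ cannot be improved. In particular, the analogue $V\le Z+C$ of the ionization conjecture is false in this model.

**Theorem 2.** *For every $Z\ge8$ there is a volume $V\ge Z+Z^{1/3}-2$ for which $E_Z(V)$ has a minimizer.*

### Standard facts

The proof of Theorem 1 uses four standard facts.

1. *Positivity* [5, Theorem 9.8]: $I(f,f)\ge0$.
2. *Newton's theorem* [5, Theorem 9.7]: for radial $f$,
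$$
\int\frac{f(y)}{|x-y|}\,dy=\int\frac{f(y)}{\max(|x|,|y|)}\,dy .
$$
3. *The isoperimetric inequality* [6, Theorem 14.1]: $P(A)\ge(36\pi)^{1/3}|A|^{2/3}$.
4. *The cost of a cut.* Let $A$ have finite measure and perimeter. Let $u(x)=x\cdot\nu$ with $|\nu|=1$, or $u(x)=|x|$. Then for almost every $t$,
$$
P(A\cap\{u>t\})+P(A\cap\{u\le t\})\le P(A)+2\mathcal H^2(A\cap\{u=t\}). \tag{1}
$$

To check (1), take $\eta=\min\{1,(u-t)_+/\varepsilon\}$. By the product rule, the total variations of $\eta1_A$ and $(1-\eta)1_A$ add up to at most $P(A)+2\varepsilon^{-1}|A\cap\{t<u<t+\varepsilon\}|$. Now let $\varepsilon\to0$, using lower semicontinuity and Lebesgue's differentiation theorem.

## 2. Proof of Theorem 1

Let $\Omega$ be a minimizer and put $Q=V-Z$. We may assume $Q\ge1$. Let $B$ be the ball of volume $Z$ centered at the origin, empty if $Z=0$. Its radius is $R=(3Z/4\pi)^{1/3}\le\frac58Z^{1/3}$. Set
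$$
\sigma=1_\Omega-1_B,\qquad\text{so that}\qquad\int\sigma=Q .
$$

### Step 1. Compare with the ball

Let $w(x)=Z/|x|-\int_B|x-y|^{-1}dy$. By Newton's theorem, $w=0$ outside $B$, while in $B$
$$
w(x)=4\pi\int_{|x|}^R(s-|x|)\,\frac{s}{|x|}\,ds\;\ge\;2\pi(R-|x|)^2. \tag{2}
$$
Inserting $1_\Omega=1_B+\sigma$ into the energy gives
$$
\mathcal E_Z(\Omega)-\mathcal E_Z(B)=P(\Omega)-P(B)+\frac12I(\sigma,\sigma)+\int_{B\setminus\Omega}w. \tag{3}
$$

A ball of volume $m\in[1,2]$ has energy
$$
\mathcal E_0=(36\pi)^{1/3}m^{2/3}(1+m/5)\le m^{2/3}(5+m)\le6m .
$$
Compare $\Omega$ with the union of $B$ and $\lfloor Q\rfloor$ balls of volume $Q/\lfloor Q\rfloor$, and let all mutual distances tend to infinity. This gives $\mathcal E_Z(\Omega)\le\mathcal E_Z(B)+6Q$. Since $P(\Omega)\ge P(B)$ by the isoperimetric inequality, (3) yields
$$
\frac12I(\sigma,\sigma)+\int_{B\setminus\Omega}w\;\le\;6Q. \tag{4}
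$$

### Step 2. Slice the signed charge

For $\nu\in\mathbb S^2$ and $t\in\mathbb R$, let $H=\{x:x\cdot\nu>t\}$ and define
$$
K(\nu,t)=I(\sigma1_H,\sigma1_{H^c}).
$$
The average of $(\nu\cdot z)_+$ over $\nu\in\mathbb S^2$ is $|z|/4$. Therefore
$$
\int_{\mathbb S^2}\int_{\mathbb R}K(\nu,t)\,dt\,\frac{d\nu}{4\pi}
=\iint\sigma(x)\sigma(y)\int_{\mathbb S^2}\frac{(\nu\cdot(x-y))_+}{|x-y|}\,\frac{d\nu}{4\pi}\,dx\,dy
=\frac{Q^2}{4}. \tag{5}
$$
Fubini's theorem applies because the same computation with $|\sigma|$ gives the finite value $\|\sigma\|_1^2/4$.

*Planes with $|t|\le R$.* Put $f=\sigma1_H$ and $g=\sigma1_{H^c}$. By positivity,
$$
4K(\nu,t)=I(f+g,f+g)-I(f-g,f-g)\le I(\sigma,\sigma). \tag{6}
$$

*Planes with $|t|>R$.* Since $K(-\nu,-t)=K(\nu,t)$, it suffices to treat $t>R$. Put $\Omega_+=\Omega\cap H$ and $\Omega_-=\Omega\setminus H$. As $H$ does not meet $B$, Newton's theorem gives
$$
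K(\nu,t)=I(\Omega_+,\Omega_-)-I(\Omega_+,B)=I(\Omega_+,\Omega_-)-\int_{\Omega_+}\frac{Z}{|x|}\,dx .
$$
Compare $\Omega$ with $\Omega_-\cup(\Omega_++s\nu)$, whose two pieces are at distance at least $s$. Letting $s\to\infty$, we obtain
$$
0\le\mathcal E_Z(\Omega_-)+\mathcal E_0(\Omega_+)-\mathcal E_Z(\Omega)
=P(\Omega_-)+P(\Omega_+)-P(\Omega)-K(\nu,t).
$$
So by (1), for every $\nu$ and almost every $t$ with $|t|>R$,
$$
K(\nu,t)\le2\mathcal H^2(\Omega\cap\{x\cdot\nu=t\}). \tag{7}
$$

The integral of the right side of (7) over $|t|>R$ is at most $2|\Omega\setminus B|$. Inserting (6) and (7) into (5) therefore gives
$$
Q^2\le8|\Omega\setminus B|+2R\,I(\sigma,\sigma). \tag{8}
$$

### Step 3. Conclude

Since $|\Omega\setminus B|\le Q+Z$, inequalities (4) and (8) give $Q^2\le(8+24R)Q+8Z$. Hence
$$
Q\le8+24R+\sqrt{8Z}\le8+15Z^{1/3}+3Z^{1/2}.
$$
**This already proves the Lu–Otto theorem.**

For the stronger bound, use $|\Omega\setminus B|=Q+|B\setminus\Omega|$ and keep the term $w$ in (4). By (2),
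$$
Q^2-(8+24R)Q\le\int_{B\setminus\Omega}(8-4Rw)
\le32\pi R^2\int_0^R(1-\pi Rs^2)_+\,ds
\le\frac{64\sqrt\pi}{3}R^{3/2}\le38R^{3/2}.
$$
We may assume $Q\ge8+24R$, since otherwise we are done. Then $Q\ge27\sqrt R$ by the AM–GM inequality, and dividing by $Q$ gives
$$
Q\le8+\Bigl(24+\frac{38}{27}\Bigr)R\le8+16Z^{1/3}.\qquad\blacksquare
$$

## 3. Optimality of the exponent: proof of Theorem 2

Let $Z\ge8$ and keep the notation $B$ and $R$, so that $R>1$. We minimize
$$
F(A)=\mathcal E_Z(A)-4|A|\qquad\text{among sets with }|A|\le L:=Z+4R .
$$
Any minimizer of this problem also minimizes $\mathcal E_Z$ among sets of its own volume. We show that a minimizer exists and has volume at least $Z+2R-2$.

**(a) Volume at infinity costs energy.** Every set $A$ of finite measure and perimeter satisfies
$$
\mathcal E_0(A)\ge(36\pi)^{1/3}|A|\ge4|A|. \tag{9}
$$
This bound is known (see for example [8, Section 3]), and we include a proof. With $n$ the unit normal on the reduced boundary $\partial^*A$,
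$$
|A|-|A\cap(A+z)|=\frac12\|1_A-1_{A+z}\|_1\le\frac12\int_{\partial^*A}|z\cdot n|\,d\mathcal H^2 .
$$
The average of the right side over the directions of $z$ is $|z|P(A)/4$. So for every $r>0$,
$$
\frac12I(A,A)\ge\frac12\int_{|z|<r}\frac{|A\cap(A+z)|}{|z|}\,dz\ge\pi r^2|A|-\frac{\pi r^3}{6}P(A).
$$
Taking $r^3=6/\pi$ proves (9).

**(b) $F$ has a minimizer.** Since $\int_A|x|^{-1}dx\le2\pi+L$, the functional $F$ is bounded below, and a minimizing sequence $A_k$ has bounded perimeter. By compactness in $BV$, a subsequence converges in $L^1_{\rm loc}$ to a set $\Omega$ with $|\Omega|\le L$. Passing to a further subsequence, we may assume
$$
\bigl|(A_k\,\triangle\,\Omega)\cap\{|x|<2k\}\bigr|\to0 .
$$

Choose $r_k\in(k,2k)$ such that (1) holds for $A_k$ with $u=|x|$ and $t=r_k$, and such that $\mathcal H^2(A_k\cap\{|x|=r_k\})\le L/k$. Put $A_k'=A_k\cap\{|x|\le r_k\}$ and $A_k''=A_k\setminus A_k'$. Dropping the repulsion between these two pieces and using (9), we get
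$$
F(A_k)\ge F(A_k')+\mathcal E_0(A_k'')-4|A_k''|-\frac{(2+Z)L}{k}\ge F(A_k')-\frac{(2+Z)L}{k}.
$$

Now $A_k'\to\Omega$ in $L^1(\mathbb R^3)$. Under this convergence of sets the perimeter is lower semicontinuous, and the other terms of $F$ are continuous. Hence $\Omega$ minimizes $F$.

**(c) Its volume is large.** Identity (3) holds with any set of finite measure and perimeter in place of $\Omega$. Apply it first to the centered ball $B'$ of volume $L$.

The perimeter of a ball is a concave function of its volume, with derivative $2/R$ at volume $Z$. Hence $P(B')-P(B)\le8$. The shell $B'\setminus B$ has volume $4R$, and by Newton's theorem its potential is everywhere at most $4$. Its Coulomb energy is therefore at most $8R$. Thus
$$
F(\Omega)-F(B)\le F(B')-F(B)\le8+8R-16R=8-8R .
$$

Now apply (3) to $\Omega$, and write $Q=|\Omega|-Z$. Dropping the last two terms of (3), which are nonnegative, gives
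$$
P(\Omega)-P(B)-4Q\le8-8R<0. \tag{10}
$$
If $Q\le0$, the isoperimetric inequality would give
$$
P(\Omega)\ge P(B)\Bigl(\frac{|\Omega|}{Z}\Bigr)^{2/3}\ge P(B)\,\frac{|\Omega|}{Z}=P(B)+\frac{3Q}{R}\ge P(B)+4Q,
$$
which contradicts (10). So $Q>0$, and hence $P(\Omega)\ge P(B)$. Then (10) gives
$$
Q\ge2R-2=(6Z/\pi)^{1/3}-2\ge Z^{1/3}-2.\qquad\blacksquare
$$
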